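# A short proof of the gluing formula for tangle contact homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of Asplund's gluing formula for knot contact homology. The subalgebra in the formula is generated by the Reeb chords that cross the cutting plane at most once. Stokes' theorem and a degree count show that it is closed under the differential. The implicit function theorem identifies its generators, and comparison with a nearly flat metric shows that it carries all the homology.

## 1. Introduction

Let a plane $H$ cut a link $K\subset\mathbb R^3$ into tangles $T_1,T_2$ lying in half-spaces $M_1,M_2$. Let $h_1,h_2$ be any compatible handle decompositions of cotangent neighbourhoods of their unit conormal bundles. Asplund [As1] defines dg-algebras
$$A=KCC^*(K,h_1\# h_2),\qquad A_i=KCC^*(T_i,h_i),\qquad A_0=KCC^*(\partial T,h_\partial).$$

We normalise the metrics on $M_i$ to be Euclidean near $H$ and outside a compact set. Near $H$ the tangles consist of straight strands orthogonal to $H$. The metrics are otherwise arbitrary generic ones. In particular, the binormal geodesic chords $T_i\to H$ and $H\to H$ are nondegenerate.

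For $\{i,j\}=\{1,2\}$, let $\mathcal G_{ij}$ be the set of words of binormal chords
$$T_i\to H\to\cdots\to H\to T_j,$$
where each letter $H\to H$ may lie in either half-space. Let $\mathcal S_{ij}\subset \mathcal G_{ij}$ consist of the *short* words $T_i\to H\to T_j$.

As in [As1], the four algebras are defined up to quasi-isomorphism, and we represent them by direct limits over shrinking auxiliary choices. Coefficients lie in a field. Free products are taken over the idempotents of $A$, so Legendrian components that are joined by the gluing receive the same idempotent.

**Theorem.**

**(a)** *The subalgebra of $A$ generated by the Reeb chords that cross $H$ at most once is*
$$\mathcal K=A_1*_{A_0}A_2*\langle\mathcal S_{12}\rangle*\langle\mathcal S_{21}\rangle .$$
*The differential of $A$ preserves $\mathcal K$, and $A_1,A_2$ are dg-subalgebras. The inclusion $\mathcal K\subset A$ is a quasi-isomorphism.*

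**(b)** *After a stabilisation of $A$, the algebra*
$$A_1*_{A_0}A_2*\langle\mathcal G_{12}\rangle*\langle\mathcal G_{21}\rangle$$
*is likewise a dg-subalgebra of $A$ that contains $A_1,A_2$ as dg-subalgebras, and its inclusion is a quasi-isomorphism.*

A stabilisation adjoins cancelling pairs of generators [Ch], so it gives another representative of $KCC^*(K,h_1\#h_2)$. None is needed if there are no chords $H\to H$. Part (b) is Asplund's gluing formula [As1, Theorem 1.1]. Part (a) sharpens it by showing that the longer words are redundant.

**Previous work.** Van Kampen theorems for Legendrian contact homology are due to Sivek [Si], Harper–Sullivan [HS] and Asplund–Ekholm [AE]. In those theorems no generator crosses the cut. The only proof of the tangle formula that I know is the original one. It extends the simplicial decompositions of [As2] to Weinstein pairs and proves descent for them. It then presents $T^*H$ with a critical handle and uses Legendrian surgery [BEE] to describe the generators of all four algebras as words.

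**What is new.** We leave $T^*H$ intact and count how often a chord crosses $H$. The generators of the tangle algebras then never need to be listed. We use no simplicial decomposition, descent or pushout theorem, or surgery formula. From [As1] we take only definitions. The holomorphic curve input is the standard theory that makes the four algebras well defined, and it is listed in §2.3.

Confining curves by a wall foliated by complex hypersurfaces is a known idea; see [AE], [Da], [Av]. Our Stokes argument is in the spirit of the integrated maximum principle of [AS].

## 2. The algebras

### 2.1 Handles

We recall the model of [AE, §2]. Let $(F,\lambda_F)$ be a Weinstein manifold, with Liouville field $Z_F$ and Lyapunov function $\phi$. The *$F$-handle* is $F\times\mathbb R^2_{x,\xi}$ with
$$\lambda=\lambda_F+2\xi\,dx+x\,d\xi,\qquad Z=Z_F+2\xi\,\partial_\xi-x\,\partial_x .$$
Its contact boundary is $\{\phi+\xi^2-x^2/2=\delta\}$. Legendrians are prolonged through it inside $\{\xi=0\}$. Up to a positive time change, the Reeb flow satisfies
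$$\dot x=2\xi,\qquad \dot\xi=x. \tag{1}$$

We call $\{x=0\}$ the *wall* and $\{x=\xi=0\}$ the *centre*. By (1), a trajectory that meets the wall either crosses it transversally or stays in the centre.

An *open* handle is attached at one end and runs to infinity at the other. By (1), no chord goes beyond its wall. In [AE] the far end is closed off by a piece without chords. This makes no difference, because by Lemma 1(a) below no curve goes beyond the wall either.

### 2.2 The contact manifolds

Choose $R\ge1$ so that the tangles and the non-Euclidean parts of the metrics lie in $|y|<R$, where $y\in H=\mathbb R^2$. Put $L=32R$. Insert the flat slab $[-2L,2L]\times H$ between $M_1$ and $M_2$, and prolong the strands straight through it. Write $q=(x,y)$ for positions and $p=(\xi,\eta)$ for momenta.

Choose two smooth even functions of $x$:

- $U$ takes values in $[\frac34,1]$ and satisfies $U''>-1$. It equals $\delta+x^2/2$ near $0$, has $U'>0$ on $(0,L)$, and equals $1$ for $|x|\ge L$.
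- $k\ge0$ is nonincreasing in $|x|$, equals $\frac14$ for $|x|\le L/2$, and is supported in $(-L,L)$.

For $\varepsilon>0$ put $m_\varepsilon(\eta)=\sqrt{|\eta|^2+\varepsilon^2}-\varepsilon$. We represent the unit cotangent bundle by
$$Y^\varepsilon=\{\,|p|^2+k(x)\,m_\varepsilon(\eta)-U(x)=0\,\},\qquad \lambda=p\,dq+d\big(U'(x)\xi\big). \tag{2}$$
In the slab, the Liouville derivative of the defining function is
$$2|\eta|^2+k\,\eta\cdot\nabla m_\varepsilon+2(1+U'')\xi^2+U'(U'-k'm_\varepsilon)>0 .$$
Positivity persists when the exact term in $\lambda$ is scaled to zero. That term vanishes on the conormal bundle of $K$, since $\xi=0$ there over the slab. So (2) is a deformation of the usual unit cotangent bundle with its Legendrian conormal $\Lambda$.

Near $x=0$, (2) is exactly a $T^*H$-handle. The term $k\,m_\varepsilon$ lets an almost perpendicular ray move sideways far enough to join any two binormal chords.

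The decomposition $h_1\#h_2$ has a $1$-skeleton $\Gamma\subset\Lambda$, which runs through the slab parallel to the strands. By general position, $\Gamma$ misses the endpoints of the binormal chords from $T_i$ to $T_i$ and between $T_i$ and $H$. In the slab it misses the directions that point along a line joining two strands.

A thin cotangent neighbourhood of $\Gamma$ is the subcritical part $V=V_1\#_QV_2$. Here $Q$ is a union of discs, and the $1$-handles $Q\times\mathbb R^2$ join $V_1$ to $V_2$ across $x=0$. Attach an open $V$-handle, the *stop*, to $Y^\varepsilon$ along $V$. Let $Y$ be the resulting contact manifold, and let $\Sigma\subset Y$ be $\Lambda\setminus V$ prolonged through the stop. By definition, $A$ is the Chekanov–Eliashberg algebra of $\Sigma$.

Near $x=0$ the stop is $(Q\times\mathbb R^2)\times\mathbb R^2$, attached to $T^*H\times\mathbb R^2$ as a product. So $Y$ is again the boundary of an $F$-handle there, where $F$ is $T^*H$ with an open $Q$-handle attached. Its wall divides $Y$ into closed halves $Y_1=\{x\le0\}$ and $Y_2=\{x\ge0\}$. Write $Y_0$ for its centre.

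To define $A_i$, one attaches an open handle along $V_i\#_QT^*H$ to the convex completion of $T^*M_i$ [As1, §3.3]. This handle consists of three blocks,
$$T^*H\times\mathbb R^2,\qquad Q\times\mathbb R^4,\qquad V_i\times\mathbb R^2 .$$
Attaching the first block undoes the convex completion, and the other two then form the stop on side $i$. Thus **$A_i$ is computed in the manifold $\widehat Y_i$ obtained by continuing $Y_i$ as an open $F$-handle.**

(Attaching the blocks in two steps instead of one changes only the angle, from $\pi$ to $\pi/2$, between the outer two blocks in the rotationally symmetric middle block. Rotation deforms one description into the other. Both are used in [As1, §§2.3–2.4].)

The chords in the centre generate a copy of $A_0$ in $A_i$ [AE, Lemma 6.1]. This is the inclusion that appears in the theorem.

### 2.3 Holomorphic curve input

We use the same foundations as [As1]; see [EHK], [EN, Appendix A], [EO] and [AE].

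**(F1) Differential.** The algebra is freely generated by Reeb chords. The differential lowers action. It counts holomorphic discs in $\mathbb R\times Y$ with boundary on $\mathbb R\times\Sigma$ and one positive puncture, anchored by planes in the filling.

Near the wall of a handle we take $J$ to be *split*, meaning that it preserves $TF\oplus T\mathbb R^2$ [AE, §2.3]. To obtain such a $J$, take $J_F\oplus i$ along the contact boundary, where $J_FZ_F$ is the Hamiltonian field of $\phi$. This sends $Z$ to the Reeb direction. Then extend by the Liouville flow.

**(F2) Continuation.** Different choices of contact hypersurface and $J$ are related by continuation maps, which are homotopy equivalences of dg-algebras. The maps and homotopies count curves as in (F1) for interpolating almost complex structures, which we again take to be split.

If the hypersurface shrinks, the continuation map does not increase action. For two sufficiently close choices, it sends a given nondegenerate chord $c$ to $\pm c$ plus a polynomial in chords of smaller action. The leading term is the trivial strip.

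Whenever we form an algebra, we tacitly make an arbitrarily small generic perturbation that keeps the handle form near the wall.

## 3. Curves and the wall

Let $n(c)$ be the number of times a chord $c$ crosses the wall. The following lemma applies to any handle whose wall separates the contact manifold.

**Lemma 1.** *Let $u$ be a curve as in (F1) or (F2), with positive puncture at $c$ and negative punctures at $b_1,\dots,b_m$.*

*(a) If $c\subset Y_i$, then $u$ lies over $Y_i$.*

*(b) $\sum_j n(b_j)\le n(c)$.*

*Proof.* Let $N=\mathbb R_t\times(Y\cap\{|x|\le x_0\})$ be a small neighbourhood of the wall. On $N$, the handle coordinates $x$ and $\xi$ scale as $e^{-t}$ and $e^{2t}$. Since $J$ is split,
$$u^*(d\xi\wedge dx)\ge0,\quad\text{with equality only where } u^*dx=u^*d\xi=0. \tag{3}$$

(a) Take $i=1$. The part of $u$ over $Y\cap\{x=x_0\}$ stays away from the positive puncture, so $t$ is bounded above on it. Hence $x\circ u\ge\rho$ on that part, for some $\rho>0$.

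Let $\chi\ge0$ have compact support in $(0,\rho)$. The form
$$\theta=u^*\big(\chi(x)\,\xi\,dx\big)$$
extends by zero from $u^{-1}(N)$ to the whole domain. It vanishes on the boundary, where $\xi=0$. It vanishes near the positive puncture, where $x\to0$. It is $O(e^t)$ at the negative punctures. Stokes' theorem therefore gives
$$\int u^*\big(\chi(x)\,d\xi\wedge dx\big)=0.$$

By (3), $x\circ u$ is locally constant wherever $0<x\circ u<\rho$. Each such level set is thus open and closed in the connected domain. It misses a neighbourhood of the positive puncture, so it is empty.

It follows that the part of the domain lying over the interior of $Y_2$ is open and closed. This part also misses a neighbourhood of the positive puncture, since its points there would have $0<x\circ u<\rho$. So it is empty. The same argument applies to anchoring planes, with $N$ a neighbourhood of $\{x=0\}$ in the filling.

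(b) By (a) we may assume that $c$ crosses the wall. Consider $\pi=(x,\xi)\circ u$ on $u^{-1}(N)$. For $0<s<s'$, the preimage of $\{0\}\times[s,s']$ is a compact subset of the interior of the domain. Indeed, $\xi=0$ on the boundary and $\xi\to0$ at the negative punctures, while $|\xi|\to\infty$ along the wall at the positive puncture. So the degree of $\pi$ over $(0,s)$ does not depend on $s>0$. By (3), every local contribution to this degree is nonnegative.

Each crossing with $\xi>0$ of an asymptotic chord gives an arc of $\{x\circ u=0\}$ that runs into the puncture. Along this arc, $\xi$ tends monotonically to $\infty$ for the positive puncture, and to $0$ for a negative one.

For large $s$, the degree therefore equals the number of such crossings of $c$. For small $s$, it is at least the total number of such crossings of the $b_j$. Adding the corresponding inequality for $\xi<0$ gives (b). ∎

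The argument for (a) also shows that the noncompact support of $k\,m_\varepsilon$ is harmless. For $|y|>R$, choose $J$ to preserve the three coordinate planes. The forms $\chi(y_j)\eta_j\,dy_j$ then confine all curves to $|y_1|,|y_2|\le R$.

## 4. Chords that cross the wall

Put $\mathcal S=\mathcal S_{12}\sqcup\mathcal S_{21}$. Define the action of a short word to be its total length plus $\int_{-2L}^{2L}\sqrt U\,dx$. Fix a number $a$ that is not such an action, and let $\mathcal S^{<a}$ be the finite set of short words of action less than $a$.

**Lemma 2.** *For small $\varepsilon$, the chords of $\Lambda\subset Y^\varepsilon$ with $n=1$ and action less than $a$ are nondegenerate and correspond bijectively to $\mathcal S^{<a}$. If the metrics are close to Euclidean, no chord has $n\ge2$.*

*Proof.* In the slab, Hamilton's equations for (2) show that $\eta$ is constant and
$$\xi^2=U-|\eta|^2-k\,m_\varepsilon(\eta)\le1,\qquad \dot x=2\xi,\qquad \dot y=2\eta+k\,\nabla m_\varepsilon(\eta).$$
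Outside $|y|<R$, the coordinate $y$ moves along a straight ray. So all chords stay in $|y|<R$.

*Passages through the slab.* A trajectory that crosses the wall passes through the whole slab, because $\xi^2$ is nondecreasing in $|x|$.

Conversely, suppose that a chord enters the slab with $\xi\neq0$, in either time direction. In the flat zone $L\le|x|\le2L$ it moves sideways by at least $L|\eta|$, so $|\eta|\le\frac1{16}$. Then $\xi^2>0$ throughout the slab, and the chord passes through.

A trajectory with $\xi=0$ on $|x|=2L$ stays in that plane. Hence every crossing chord alternates between geodesics in the $M_i$ and complete passages.

For a nearly Euclidean metric, a geodesic that enters $M_i$ with $|\eta|\le\frac1{16}$ never returns to $H$. This proves the last assertion.

*The displacement.* Write $\eta=\varepsilon v$. During a passage, $y$ changes by
$$D(\varepsilon,v)=\int_{-2L}^{2L}\frac{2\varepsilon v+k\,v/\sqrt{1+|v|^2}}{2|\xi|}\,dx,$$
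where
$$\xi^2=U-\varepsilon^2|v|^2-\varepsilon k\big(\sqrt{1+|v|^2}-1\big).$$
Since $\int k\ge8R$, we have $|D|\ge4R|v|/\sqrt{1+|v|^2}$. A chord has $|D|<2R$, so every one of its passages has $|v|<1$.

The function $D$ is smooth up to $\varepsilon=0$, where
$$D(0,v)=\kappa\, v/\sqrt{1+|v|^2}\qquad\text{for a constant }\kappa\ge4R.$$
This is a diffeomorphism from $\mathbb R^2$ onto the open disc of radius $\kappa$.

*The matching equations.* Consider chords from side $1$ to side $2$; the other direction is symmetric. Follow the geodesic from $\sigma_1\in\Lambda_{T_1}$ forwards, and the geodesic from $\sigma_2\in\Lambda_{T_2}$ backwards, until each first meets $H$. Let $(y(\sigma_i),\eta(\sigma_i))$ be the position and tangential momentum there. These are smooth functions where the geodesics meet $H$ transversally. The chords with $n=1$ are the solutions of
$$\eta(\sigma_1)=\varepsilon v,\qquad \eta(\sigma_2)=\varepsilon v,\qquad D(\varepsilon,v)=y(\sigma_2)-y(\sigma_1). \tag{4}$$

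At $\varepsilon=0$ the system decouples. The first equation describes a binormal chord $T_1\to H$, and the second a binormal chord $H\to T_2$. The third then determines $v$ uniquely. The Jacobian is block triangular, and it is invertible because the two binormal chords are nondegenerate.

As $\varepsilon\to0$, solutions of bounded action subconverge to solutions at $\varepsilon=0$. Indeed, $|v|<1$ and the geodesics have bounded length. A limiting geodesic cannot touch $H$ earlier, because $H$ is totally geodesic. The actions converge to the action of the corresponding word. The implicit function theorem now gives the bijection and the nondegeneracy. ∎

The stop is dealt with by the usual general position argument for subcritical handles; compare [AE].

**Lemma 3.** *Let $\varepsilon$ be small. Make the stop sufficiently thin, and then make the $1$-handles $Q\times\mathbb R^2$ sufficiently thin. Then the crossing chords of $\Sigma$ of action less than $a$ are exactly those of $\Lambda$.*

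*Proof.* Every passage has $|\eta|<\varepsilon$. So, as $\varepsilon\to0$, the endpoints of crossing chords of $\Lambda$ of action at most $a$ approach endpoints of binormal chords between $T_i$ and $H$. Every other chord of $\Lambda$ is a binormal chord of some $T_i$ or joins two strands inside the slab. By the choice of $\Gamma$, no chord of action at most $a$ has an endpoint on $\Gamma$. Since $\Gamma\subset\Lambda$, no such chord meets $\Gamma$ at all, and these chords survive the attachment of a thin stop.

By (1), applied in the stop, a chord of $\Sigma$ that meets the stop either leaves it or lies in its centre $\partial V$.

Suppose that chords of the first kind, of action less than $a$, existed for arbitrarily thin stops. Then arcs of them outside the stop would subconverge to a chord of $\Lambda$ with an endpoint on $\Gamma$. We have just excluded this.

A chord of the second kind crosses the wall only by running through one of the $1$-handles. Suppose this happened with bounded action for arbitrarily thin $1$-handles. In the limit we would obtain a Reeb trajectory in $\partial V_1\sqcup\partial V_2$ from an attaching point to a Legendrian attaching arc or circle. In a $3$-manifold there is generically no such trajectory. ∎

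Let $\varepsilon$ and the two thicknesses tend to zero, each sufficiently fast relative to the preceding one. This gives a continuous family $\alpha_s$ of contact forms. The hypersurfaces shrink as $s\to\infty$, since $m_\varepsilon$ increases as $\varepsilon$ decreases. For each $a$, Lemmas 2 and 3 hold for all large $s$.

## 5. Proof of the theorem

**Step 1: the subalgebras.** Fix one contact form $\alpha$ and a split $J$. Let $\mathcal K(\alpha)\subset A(\alpha)$ be generated by the chords with $n\le1$. It is a dg-subalgebra by Lemma 1(b).

By Lemma 1(a), the chords in $Y_i$ generate a dg-subalgebra, and the curves that define its differential lie over $Y_i$. These chords are also all the chords of $\widehat Y_i$, and Lemma 1(a) applies in $\widehat Y_i$ as well. The two algebras therefore have the same generators and count the same curves. So this subalgebra is $A_i(\alpha)$.

Every chord with $n=0$ lies in $Y_1$ or $Y_2$, and it lies in both exactly when it lies in $Y_0$. Hence
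$$\mathcal K(\alpha)=B(\alpha)*\langle\text{chords with }n=1\rangle,\qquad B(\alpha):=A_1(\alpha)*_{A_0(\alpha)}A_2(\alpha). \tag{5}$$
By Lemma 1, continuation maps and their homotopies preserve $A_0$, $A_1$, $A_2$ and $\mathcal K$. So continuation maps are quasi-isomorphisms on each of them.

**Step 2: the inclusion is a quasi-isomorphism.** By Step 1, continuation maps induce isomorphisms on the homology of the quotient complex $A(\alpha)/\mathcal K(\alpha)$. This applies in particular to a change of the metrics on $M_i$. We may therefore compute this homology with generic metrics close to the Euclidean one.

A given class has a representative of action less than some $a$. Continue it to $\alpha_s$ with $s$ large. Its action is still less than $a$. By Lemmas 2 and 3, every chord of action less than $a$ now has $n\le1$. So the class maps to zero under an isomorphism, and it is zero.

Thus $\mathcal K(\alpha)\subset A(\alpha)$ is a quasi-isomorphism for all choices of metrics.

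**Step 3: the direct limit.** Return to the given metrics. Choose $a_r\uparrow\infty$ and $s_r\uparrow\infty$ so that Lemmas 2 and 3 hold for $a_r$ whenever $s\ge s_r$. Write $B_r=B(\alpha_{s_r})$. By (5), and since the differential lowers action,
$$\mathcal K_r:=B_r*\langle\mathcal S^{<a_r}\rangle$$
is a dg-subalgebra of $\mathcal K(\alpha_{s_r})$.

Subdivide $[s_r,s_{r+1}]$ finely, and let $\Phi_r$ be the composite of the corresponding continuation maps. Each factor maps $B$ to $B$. By (F2), each is triangular with diagonal entries $\pm1$ on the finite set $\mathcal S^{<a_r}$. So the elements $\Phi_r(w)$, for $w\in\mathcal S^{<a_r}$, freely generate $B_{r+1}*\langle\mathcal S^{<a_r}\rangle$ over $B_{r+1}$. Inductively, take $\Phi_r(w)$ as the generator labelled $w$ in $\mathcal K_{r+1}$.

Let $A$, $A_i$ and $\mathcal K$ be the direct limits of $A(\alpha_{s_r})$, $A_i(\alpha_{s_r})$ and $\mathcal K(\alpha_{s_r})$. The maps $\Phi_r$ do not increase action, so every element of $\mathcal K$ comes from some $\mathcal K_r$. Direct limits preserve inclusions, amalgamated products and quasi-isomorphisms. Hence
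$$\mathcal K=A_1*_{A_0}A_2*\langle\mathcal S_{12}\rangle*\langle\mathcal S_{21}\rangle,$$
and Steps 1 and 2 give part (a).

**Step 4: the longer words.** Attach a Euclidean half-space to $M_i$. Take a round ball centred on $H$ that contains the non-Euclidean region. Its boundary is convex and orthogonal to $H$, so Morse theory applies to the energy of paths in the ball with both ends on $H$.

The nonconstant critical points are the chords $H\to H$ of $M_i$. The path space and its subspace of constant paths are both contractible. So the Morse complex spanned by these chords, which computes the relative homology, is acyclic. Let $C$ be the direct sum of the two complexes, for $i=1,2$, graded by minus the Morse index.

Every word that is not short arises from a short word by inserting $m\ge1$ letters $H\to H$. The span of these words is therefore
$$E=\bigoplus_{w\in\mathcal S}\ \bigoplus_{m\ge1}\ w\otimes C^{\otimes m}.$$
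Let the Morse differential act on the inserted letters. Then $E$ is acyclic, so it is a direct sum of cancelling pairs. Thus $A*\langle E\rangle$ is a stabilisation of $A$. It contains the dg-subalgebra
$$\mathcal K*\langle E\rangle=A_1*_{A_0}A_2*\langle\mathcal G_{12}\rangle*\langle\mathcal G_{21}\rangle .$$
The inclusions $\mathcal K\subset\mathcal K*\langle E\rangle$ and $A\subset A*\langle E\rangle$ are quasi-isomorphisms by the Künneth formula. So (b) follows from (a). ∎
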